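# Cylinders in Fano threefolds of genus 9 and 10: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virin proved that every smooth prime Fano threefold of genus 9 or 10 contains a cylinder. The difficulty is to find a line for which a certain surface, produced by the double projection, is singular. We find such a line by a short argument that is the same in both genera. The Jacobian of the double projection normalizes the equation of the surface, and the maximum principle then forces its discriminant to vanish somewhere on every complete curve of lines.

## 1. Introduction

We work over $\mathbb C$. A variety is *cylindrical* if it has a nonempty Zariski open subset isomorphic to $Z\times\mathbb A^1$, with $Z$ a quasiprojective variety. We give a new proof of the main theorem of [Vi].

**Theorem** (Virin [Vi, Theorem 1.3]). *Let $X$ be a smooth Fano threefold with $\operatorname{Pic}X=\mathbb Z\cdot(-K_X)$, of genus $g=9$ or $g=10$. Then $X$ is cylindrical.*

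### Previous results

Iskovskikh's double projection from a line $L\subset X$ identifies an open subset of $X$ with $W\setminus F_L$. For $g=9$, $F_L$ is a cubic surface in $W=\mathbb P^3$. For $g=10$, it is a quadric section of a smooth quadric $W\subset\mathbb P^4$. Kishimoto, Prokhorov and Zaidenberg [KPZ] used this to prove the Theorem when the Hilbert scheme of lines on $X$ is singular, a codimension one condition on $X$.

Virin proved the general case by showing that some $F_L$ is singular, so that $W\setminus F_L$ is cylindrical. His proof that such a line exists has three parts [Vi, §§4–5].

1. An analysis of the flop in the double projection relates smoothness of $F_L$ to the configuration of lines meeting $L$.
2. For $g=9$, a special configuration is found by a computation on the double curve of the surface swept out by lines. This uses the class of that surface, the connectedness and genus of the curve of lines, and the smoothness of the Hilbert scheme of conics.
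3. For $g=10$, three concurrent lines are found using Mukai's embedding into the adjoint variety of $G_2$, its contact structure, and a Chern class computation.

More recently, Alves da Silva, Figueroa, Moraga and Yáñez [AFMY] showed that these threefolds are of cluster type, which implies cylindricity. They use all three parts of Virin's argument as input; see [AFMY, Proposition 5.1]. I know of no other proof.

### What is new

We keep the reduction to a singular $F_L$, and replace all three parts above by a single direct proof of the following statement.

> *Every nonconstant family of lines on $X$ over a smooth connected projective curve contains a line $L$ with $F_L$ singular.*

This is Proposition 2. Its proof uses no Mukai models, conics, configurations of lines, local structure of flops or enumerative invariants. About the Hilbert scheme of lines it needs only that it contains a curve. In particular, Virin's auxiliary theorem on three concurrent lines is neither used nor reproved.

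Using a discriminant to force a complete family to degenerate is a classical idea. The new observation is that the Jacobian of the double projection and the pulled-back equation of $F_L$ vanish on the same divisor, while their degrees of homogeneity differ by one.

The other two steps, Lemmas 1 and 3, are known. We include short proofs, so the argument rests only on the three classical facts in §2.

## 2. Classical input

Put $H=-K_X$ and fix the following notation.

| $g$ | $n$ | $W\subset\mathbb P^{n-1}$ | $G$ | $k$ |
|---|---|---|---|---|
| 9 | 4 | $\mathbb P^3$ | $\mathrm{SL}_4$ | 3 |
| 10 | 5 | $q:=x_1^2+\dots+x_5^2=0$ | $\mathrm{SO}_5$ | 2 |

In both cases $\omega_W\cong\mathcal O_W(-k-1)$. Let $R=H^0(W,\mathcal O_W(k))$. This is the space of cubic forms if $g=9$, and the space of quadratic forms modulo $q$ if $g=10$.

**(A) Lines** ([Sh]; [IP, §4.2]). *The Hilbert scheme of lines on the anticanonically embedded threefold $X$ is nonempty and has dimension one.*

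Normalizing one of its components, with the reduced structure, gives a nonconstant family of lines over a smooth connected projective curve.

**(B) Double projection** ([Is]; [IP, §4.3]). *Let $L\subset X$ be any line, and let $\varphi\colon\widehat X\to X$ be its blow-up, with exceptional divisor $F$. There are a flop $\chi\colon\widehat X\dashrightarrow\widetilde X$ and a blow-up $\sigma\colon\widetilde X\to W$ of a smooth irreducible curve such that $\sigma^*\mathcal O_W(1)$ corresponds under $\chi$ to $\varphi^*H-2F$.*

All we use about $\chi$ is that it becomes an isomorphism after removing, from each side, finitely many complete curves of canonical degree zero.

**(C) The discriminant.** *There is a $G$-invariant homogeneous polynomial $\Delta$ on $R$, of degree $m>0$, such that $\Delta(f)\neq0$ whenever $f$ defines a smooth surface in $W$.*

For $g=9$ this is the usual discriminant of a cubic form [GKZ, Chapter 13], with $m=32$.

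For $g=10$, let $\Delta(f)$ be the discriminant of the characteristic polynomial of the symmetric matrix $A$ of $f$. It is $\mathrm{SO}_5$-invariant, has degree $m=20$, and is unchanged by adding a multiple of $q$ to $f$. Suppose that $A$ has a repeated eigenvalue $\lambda$. Then some $\lambda$-eigenvector $v$ is isotropic: either the eigenspace has dimension at least two, or $v=(A-\lambda)u$ for some $u$, and then $v\cdot v=u\cdot(A-\lambda)v=0$. At $v$ we have $q=f=0$ and $df=\lambda\,dq$, so $f$ does not define a smooth surface.

### The open set given by a line

Let $V=H^0(X,\omega_X^{-1})$, and let $V_L\subset V$ consist of the sections vanishing to order at least two along $L$. By (B),
$$V_L\cong H^0(W,\mathcal O_W(1)).$$
So $\dim V_L=n$, and the double projection $\psi=\sigma\chi\varphi^{-1}$ is given by a basis of $V_L$. Every member of $|H|$ is a prime divisor, since $H$ generates $\operatorname{Pic}X$. Hence *the base locus of $V_L$ has dimension at most one*.

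**Lemma 1** (cf. [KPZ, Corollary 2.11]). *There are prime divisors $D_L\in|kH|$ and $F_L\in|\mathcal O_W(k)|$ such that $V_L$ has no base points outside $D_L$, and $\psi$ restricts to an isomorphism*
$$X\setminus D_L\;\cong\;W\setminus F_L .$$

*Proof.* Let $D$ be the exceptional divisor of $\sigma$, let $M=\sigma^*\mathcal O_W(1)$, and write $H$ for $\varphi^*H$. We use the same letters for corresponding divisors on $\widehat X$ and $\widetilde X$. We have $M\sim H-2F$ and $-K\sim H-F\sim(k+1)M-D$. Therefore
$$kH\sim D+(2k+1)F,\qquad kM\sim D+F,\qquad -kK\sim D+(k+1)F .$$
In particular $D\ne F$, since $H$ and $F$ are independent in $\operatorname{Pic}\widehat X$.

By the first two relations, $D_L=\varphi(D)$ and $F_L=\sigma(F)$ are prime divisors in the stated systems, and their total transforms have support $D\cup F$. Hence
$$\widehat X\setminus(D\cup F)\cong X\setminus D_L,\qquad \widetilde X\setminus(D\cup F)\cong W\setminus F_L .$$

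Both of these varieties are affine. By the third relation, a complete irreducible curve of canonical degree zero is either contained in $D\cup F$ or disjoint from it. Affineness excludes the second case. So $\chi$ identifies the two open sets. Finally, $V_L$ has no base points on $X\setminus D_L$ because $|M|$ is base point free on $\widetilde X$. ∎

## 3. Some $F_L$ is singular

**Proposition 2.** *Let $(L_b)_{b\in B}$ be a nonconstant family of lines on $X$ over a smooth connected projective curve $B$. Then $F_{L_b}$ is singular for some $b\in B$.*

*Proof.* Call a basis $s=(s_1,\dots,s_n)$ of $V_L$ *admissible* if $\psi_s=(s_1:\dots:s_n)$ maps $X$ to $W$. This is no condition for $g=9$, and it means $\sum s_i^2=0$ for $g=10$.

The linear maps preserving $W$ are the maps $t\gamma$ with $t\in\mathbb C^*$ and $\gamma\in G$. (For $g=10$, note that $\mathrm O_5=\pm\mathrm{SO}_5$.) Thus any two admissible bases of $V_L$ differ by some $t\gamma$. In particular, Lemma 1 applies to every $\psi_s$, with $F_L$ moved by an element of $G$.

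**Step 1. The Jacobian normalizes the equation of $F_L$.** Fix a nowhere vanishing section $\eta$ of the trivial line bundle $\omega_W(k+1)$. It is $G$-invariant, because $G$ has no nontrivial characters.

Let $s$ be admissible. Away from the base locus, the rule $x_i\mapsto s_i$ identifies $\psi_s^*\mathcal O_W(1)$ with $\omega_X^{-1}$. Pulling back the twisted 3-form $\eta$ gives the *Jacobian*
$$J(s)=s_1^{k+1}\,\psi_s^*\bigl(\eta/x_1^{k+1}\bigr)\;\in\;H^0\bigl(X,\ \omega_X^{-(k+1)}\otimes\omega_X\bigr)=H^0(X,\omega_X^{-k}).$$
It extends across the base locus because that locus has codimension at least two. By construction,
$$J(t\gamma s)=t^{k+1}J(s).\tag{1}$$

By Lemma 1, $J(s)$ has no zeros outside $D_L$. If $f\in R$ is an equation of $F_L$, the same holds for the section $f(s)=f(s_1,\dots,s_n)$ of $\omega_X^{-k}$. Since $D_L$ is a prime divisor in $|kH|$, both sections have divisor $D_L$. They are therefore proportional. So $F_L$ has a unique equation $f_s\in R$ satisfying
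$$f_s(s)=J(s).\tag{2}$$

As $f_s$ has degree $k$, equations (1) and (2) give $f_{t\gamma s}=t\,f_s\circ\gamma^{-1}$. Consequently
$$\Delta(f_{t\gamma s})=t^m\,\Delta(f_s).\tag{3}$$

**Step 2. The maximum principle.** Suppose that every $F_{L_b}$ is smooth. For $b\in B$, choose an admissible basis $s$ of $V_{L_b}$. Then $\Delta(f_s)\neq0$ by (C), and we can put
$$\Phi(b)=\frac{(s_1\wedge\dots\wedge s_n)^{\otimes m}}{\Delta(f_s)^{\,n}}\;\in\;\bigl(\Lambda^nV\bigr)^{\otimes m}.$$
Replacing $s$ by $t\gamma s$ multiplies the numerator by $t^{mn}$, since $\det\gamma=1$. By (3), it multiplies the denominator by the same factor. Thus $\Phi$ is a well-defined map from the compact connected Riemann surface $B$ to a vector space. It is holomorphic, as we check in Step 3, and hence constant.

The nonzero tensor $\Phi(b)$ determines $s_1\wedge\dots\wedge s_n$ up to a scalar, so it determines the subspace $V_{L_b}\subset V$. This subspace is therefore independent of $b$. Its base locus then contains all the infinitely many lines $L_b$. This is impossible, because the base locus has dimension at most one.

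**Step 3. $\Phi$ is holomorphic.** It suffices to choose $s$ and $f_s$ holomorphically near a given point $b_0\in B$. We use the fact that a holomorphic matrix of constant rank has, locally, a holomorphic basis for its kernel.

The subspace $V_{L_{b_0}}$ is cut out by the conditions of double vanishing at finitely many points of $L_{b_0}$. Move these points holomorphically with the line. For $b$ near $b_0$, the resulting linear equations have a solution space that contains $V_{L_b}$ and, by semicontinuity, has dimension at most $n$. It therefore equals $V_{L_b}$. So $V_{L_b}$ has a holomorphic basis $s(b)$.

If $g=10$, the quadratic relations among the $s_i(b)$ form a one-dimensional space, spanned by a nondegenerate form. This form can also be chosen holomorphically. Completing squares over a small disc then makes $s(b)$ admissible.

At any point outside the base locus of $V_{L_{b_0}}$, the value of $J(s(b))$ is holomorphic in $b$ near $b_0$. Finitely many such evaluations give linear coordinates on $H^0(X,\omega_X^{-k})$, so $J(s(b))$ is holomorphic. Finally, the linear map $f\mapsto f(s(b))$ is injective on $R$, since $\psi_{s(b)}$ is dominant. Thus (2) is a holomorphic system of linear equations with the unique solution $f_{s(b)}$. This solution is holomorphic by Cramer's rule. ∎

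## 4. The cylinder

The following lemma is known; see [Vi, §3], and [CDP, §4] for cubic surfaces with Du Val singularities. As in those papers, the idea is to project from a singular point. We do this in coordinates.

**Lemma 3.** *If $S\in|\mathcal O_W(k)|$ is singular, then $W\setminus S$ is cylindrical.*

*Proof.* We first find an open subset $\mathbb A^3\subset W$, with coordinates $u,v,w$, on which $S$ has an equation of the form
$$f=a(u)\,w+c(u,v).\tag{4}$$

Let $W=\mathbb P^3$, with coordinates $(x:y:z:w)$, and put a singular point of $S$ at $(0:0:0:1)$. Then $f=a(x,y,z)\,w+c(x,y,z)$, where $a$ is a quadratic form. After a linear change of $x,y,z$, either $a=xz+y^2$ or $a$ does not involve $x$. On the chart $z=1$, take $(u,v)=(x+y^2,\,y)$ in the first case and $(u,v)=(y,x)$ in the second. This gives (4).

Let $W$ be the quadric. Choose coordinates in which $W=\{y_0y_1=q'(y_2,y_3,y_4)\}$ and $S$ is singular at $(1:0:0:0:0)$. The only monomial involving $y_0$ that can occur in $f$ is then $y_0y_1$, and we remove it using the equation of $W$. The chart $y_1=1$ of $W$ is $\mathbb A^3$ with coordinates $y_2,y_3,y_4$, and on it $f$ has degree at most two. Take a nonzero isotropic vector of the quadratic part of $f$ as the direction of the $w$-axis. Then $f=aw+c$, where $a$ and $c$ are polynomials in the other two coordinates and $\deg a\le1$. A linear change of those two coordinates gives (4).

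If $a=0$, then
$$\{f\ne0\}=\{(u,v):c(u,v)\neq0\}\times\mathbb A^1_w$$
is a cylinder. If $a\neq0$, then $u,f,v$ are coordinates on $\{a\ne0\}$, so
$$\{af\neq0\}\;\cong\;\{u:a(u)\ne0\}\times(\mathbb A^1\setminus\{0\})\times\mathbb A^1_v$$
is a cylinder. In both cases the cylinder is a nonempty open subset of $W\setminus S$. ∎

**Proof of the Theorem.** By (A) and Proposition 2, there is a line $L\subset X$ with $F_L$ singular. By Lemma 3, $W\setminus F_L$ contains a cylinder. By Lemma 1, $W\setminus F_L$ is isomorphic to an open subset of $X$. ∎
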